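\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Two rows limit the erasure robustness of a frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fickus and Mixon proved that real frames cannot remain well conditioned under adversarial erasures as the erasure rate approaches one.
We give a short proof of their theorem that looks at only two rows of the frame and applies the pigeonhole principle on a circle.
The proof works in every dimension $M\geq2$, makes no assumption on the norms of the frame vectors, and gives a stronger bound: a worst-case condition number of $C$ forces the erasure rate below $1-\frac{1}{2C}$.
We then extend the theorem to complex frames, and close with examples that test both bounds.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{frame} is a sequence $\{f_n\}_{n=1}^N$ that spans $\mathbb{R}^M$ or $\mathbb{C}^M$, and we identify it with the $M\times N$ matrix $F$ having these columns.
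Suppose a signal $x$ is sent over a noisy channel as the list of coefficients $F^*x$, and that only those indexed by $\mathcal{K}\subseteq\{1,\ldots,N\}$ arrive.
The sensitivity of least-squares reconstruction to the noise then depends on the submatrix $F_\mathcal{K}$ of surviving columns through its \textit{condition number}
\begin{equation*}
\mathrm{Cond}(F_\mathcal{K})
:=\frac{\sigma_\mathrm{max}(F_\mathcal{K})}{\sigma_\mathrm{min}(F_\mathcal{K})}
=\frac{\max_{\|x\|=1}\|F_\mathcal{K}^*x\|}{\min_{\|y\|=1}\|F_\mathcal{K}^*y\|},
\end{equation*}
which is taken to be infinite when these columns do not span.

Goyal, Kova\v{c}evi\'{c} and Kelner~\cite{GoyalKK:01} initiated the study of frames on such channels.
Optimal frames for one erasure were identified by Casazza and Kova\v{c}evi\'{c}~\cite{CasazzaK:03}, and for two by Holmes and Paulsen~\cite{HolmesP:04}.
To handle an adversary who removes a fixed proportion of the coefficients, Fickus and Mixon~\cite{FickusM:12} introduced the following notion:

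\begin{defn}
Let $p\in[0,1]$ and $C\geq1$, and suppose $K:=(1-p)N$ is an integer.
An $M\times N$ frame $F$ is a $(p,C)$-numerically erasure-robust frame (NERF) if $\mathrm{Cond}(F_\mathcal{K})\leq C$ whenever $|\mathcal{K}|=K$.
\end{defn}

Several families of NERFs are constructed in~\cite{FickusM:12,FickusJMP:15}, and Wang~\cite{Wang:14} showed that sufficiently redundant Gaussian frames withstand any fixed $p<1$ with $C$ independent of the dimension.
Our subject is the main impossibility theorem of~\cite{FickusM:12}, which says that $C$ must grow as $p$ approaches $1$:

\begin{thm}[Theorem~11 of~\cite{FickusM:12}]
\label{thm.fm}
Fix $C>1$.
For each $M$, let $F_M$ be a real $M\times N_M$ frame and let $p_M$ be an erasure rate.
If
\begin{equation*}
\liminf_{M\rightarrow\infty}p_M>1-2Q(C),
\qquad
Q(t):=\frac{1}{\sqrt{2\pi}}\int_t^\infty\mathrm{e}^{-u^2/2}\,\mathrm{d}u,
\end{equation*}
then $F_M$ fails to be a $(p_M,C)$-NERF for every sufficiently large $M$.
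\end{thm}

The proof in~\cite{FickusM:12} is written for unit-norm columns and takes place on the sphere in $\mathbb{R}^M$.
It finds a pair of antipodal caps holding many columns, and bounds the condition number of these columns with a lemma that averages over an orthonormal basis.
It then computes the area of the caps in hyperspherical coordinates and passes to a Gaussian limit by dominated convergence.

The purpose of this paper is to show that the lemma, the area computation and the limit can all be dropped.
The original proof compares one direction with the average of the other $M-1$, which is why the dimension and the column norms enter.
We compare it with a single other direction instead.
Each column then matters only through one angle, and it suffices to find $K$ angles that are close together.

This approach has precedents.
The use of the pigeonhole principle comes from~\cite{FickusM:12}, whose final paragraph also inspects two rows to show that a matrix of $\pm1$'s cannot withstand $p\geq\frac12$.
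Our argument can be read as an extension of that remark to arbitrary entries.
In phase retrieval, Xia, Xu and Xu~\cite{XiaXX:24} bound a different condition number by restricting to two coordinates and averaging over orthonormal pairs.
Also related is a question of Steinerberger~\cite{Steinerberger:21}, answered by Colbrook and Stepaniants~\cite{ColbrookS:26}, on the best asymptotic value of $\min_{|\mathcal{K}|=K}\sigma_\mathrm{min}(F_\mathcal{K})$ over real unit-norm frames of large dimension and redundancy.
For such frames, that answer and the trace bound $\sigma_\mathrm{max}^2(F_\mathcal{K})\geq\frac{K}{M}$ already force $C$ to grow at least like $\frac{1}{1-p}$, so we do not claim this rate as new in that regime.
None of these results is used below.

In the next section, we prove Theorem~\ref{thm.fm} and then its complex analog.
Section~3 collects some consequences and examples.

\section{Limiting the erasure rate}

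\subsection{Real frames}

We obtain Theorem~\ref{thm.fm} from a bound that holds in each fixed dimension:

\begin{thm}
\label{thm.real}
If $M\geq2$, then every real $M\times N$ $(p,C)$-NERF satisfies $p<1-\frac{1}{2C}$.
\end{thm}

For example, a real frame that withstands 99\% erasures must have $C>50$, whereas Theorem~\ref{thm.fm} excludes only $C$ up to about $2.6$, and only in high dimensions.

\begin{proof}[Proof of Theorem~\ref{thm.real}]
Write the first two entries of each column as
\begin{equation*}
(f_n[1],f_n[2])=r_n(\cos\varphi_n,\sin\varphi_n),
\qquad r_n\in\mathbb{R},\quad\varphi_n\in[0,\pi),
\end{equation*}
with $\varphi_n$ arbitrary if $r_n=0$.
List the $\varphi_n$'s in order around the circle $\mathbb{R}/\pi\mathbb{Z}$, breaking ties arbitrarily.
The $N$ gaps between neighbors sum to $\pi$.
There are $N$ runs of $K$ consecutive points, and each gap lies within $K-1$ of them, so the average run has length $\frac{\pi(K-1)}{N}$.
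Hence there exist $\theta$ and a set $\mathcal{K}$ of size $K$ such that, modulo $\pi$, every $\varphi_n$ with $n\in\mathcal{K}$ is within
\begin{equation*}
\alpha:=\frac{\pi(K-1)}{2N}<\frac{\pi}{2}
\end{equation*}
of $\theta$.
Take the unit vectors $x=(\cos\theta,\sin\theta,0,\ldots,0)$ and $y=(-\sin\theta,\cos\theta,0,\ldots,0)$.
For every $n\in\mathcal{K}$,
\begin{equation*}
|\langle y,f_n\rangle|
=|r_n\sin(\varphi_n-\theta)|
\leq\tan\alpha\cdot|r_n\cos(\varphi_n-\theta)|
=\tan\alpha\cdot|\langle x,f_n\rangle|.
\end{equation*}
Squaring and summing over $\mathcal{K}$ gives
\begin{equation}
\label{eq.tangent}
\sigma_\mathrm{min}(F_\mathcal{K})
\leq\|F_\mathcal{K}^*y\|
\leq\tan\alpha\cdot\|F_\mathcal{K}^*x\|
\leq\tan\alpha\cdot\sigma_\mathrm{max}(F_\mathcal{K}).
\end{equation}
Since $\mathrm{Cond}(F_\mathcal{K})\leq C$, this forces $\tan\alpha\geq\frac1C$.
By concavity, $\arctan t\geq\frac{\pi}{4}t$ on $[0,1]$, and so
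\begin{equation*}
1-p>\frac{K-1}{N}=\frac{2\alpha}{\pi}\geq\frac{2}{\pi}\arctan\frac1C\geq\frac{1}{2C}.\qedhere
\end{equation*}
\end{proof}

The Gaussian tail enters only when we compare the two thresholds:

\begin{proof}[Proof of Theorem~\ref{thm.fm}]
Since $C\geq1$ and $2\pi\mathrm{e}>16$, we have
\begin{equation}
\label{eq.tail}
Q(C)
\leq\frac{1}{\sqrt{2\pi}}\int_C^\infty\frac{u}{C}\,\mathrm{e}^{-u^2/2}\,\mathrm{d}u
=\frac{\mathrm{e}^{-C^2/2}}{C\sqrt{2\pi}}
\leq\frac{1}{C\sqrt{2\pi\mathrm{e}}}
<\frac{1}{4C}.
\end{equation}
Thus $p_M>1-2Q(C)>1-\frac{1}{2C}$ for all large $M$, and Theorem~\ref{thm.real} applies.
\end{proof}

\subsection{Complex frames}

Theorem~\ref{thm.fm} is stated for real frames, but some of the best constructions in~\cite{FickusM:12} are complex.
Two rows suffice here as well.
Lines in $\mathbb{C}^2$ have no circular order, so we choose the two test vectors at random.

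\begin{thm}
\label{thm.complex}
If $M\geq2$, then every complex $M\times N$ $(p,C)$-NERF satisfies $p<1-\frac{1}{C^2+1}$.
Consequently, Theorem~\ref{thm.fm} also holds for complex frames.
\end{thm}

\begin{proof}
Write $(f_n[1],f_n[2])=r_nu_n$, where $r_n\geq0$ and $u_n\in\mathbb{C}^2$ has unit norm.
Let $y$ be a normalized standard Gaussian vector in $\mathbb{C}^2$, and complete it to an orthonormal basis with $x=(-\overline{y[2]},\overline{y[1]})$.
By unitary invariance, $|\langle y,u_n\rangle|^2$ is distributed as $E_1/(E_1+E_2)$ for independent standard exponential variables $E_1$ and $E_2$, and so it is uniform on $[0,1]$.
Since $|\langle x,u_n\rangle|^2=1-|\langle y,u_n\rangle|^2$, the event
\begin{equation}
\label{eq.event}
C|\langle y,u_n\rangle|<|\langle x,u_n\rangle|
\end{equation}
has probability $\frac{1}{C^2+1}$.

Suppose \eqref{eq.event} holds for every $n$ in a set $\mathcal{K}$ of size $K$.
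The columns of $F_\mathcal{K}$ span, so $r_n>0$ for some $n\in\mathcal{K}$.
Padding $x$ and $y$ with zeros and summing squares then gives $C\|F_\mathcal{K}^*y\|<\|F_\mathcal{K}^*x\|$, contrary to $\mathrm{Cond}(F_\mathcal{K})\leq C$.
Therefore at most $K-1$ of the events \eqref{eq.event} occur at once, and taking expectations gives
\begin{equation*}
\frac{N}{C^2+1}\leq K-1<(1-p)N.
\end{equation*}
For the last claim, combine the first bound in \eqref{eq.tail} with $C\mathrm{e}^{-C^2/2}\leq\mathrm{e}^{-1/2}$ to get
\begin{equation*}
2Q(C)\leq\frac{2}{C^2\sqrt{2\pi\mathrm{e}}}<\frac{1}{2C^2}\leq\frac{1}{C^2+1}.\qedhere
\end{equation*}
\end{proof}

\section{Implications and further questions}

We end with a few remarks.
First, the proof of Theorem~\ref{thm.real} describes a cheap attack on any real frame: read two rows, sort $N$ angles, and erase everything outside the shortest run of $K$ of them.
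With $K=M\geq2$, this finds a square submatrix whose condition number exceeds $\frac{N}{2M}$.
This quantifies the observation in~\cite{FickusM:12} that a highly redundant frame cannot be numerically robust to $N-M$ erasures.
Also, both theorems of Section~2 come from lower bounds on $K-1$, so they remain valid if a nonintegral $(1-p)N$ is rounded in either direction to define $K$.

Next, the estimate \eqref{eq.tangent} can hold with equality.
Take $f_n=(\cos\frac{\pi n}{N},\sin\frac{\pi n}{N})$ in $\mathbb{R}^2$ and $K=2$.
Two unit vectors whose lines meet at an angle $\beta\in(0,\frac\pi2]$ have a Gram matrix with eigenvalues $1\pm\cos\beta$, and hence condition number $\cot\frac{\beta}{2}$.
The worst-case condition number of this frame is therefore exactly $C=\cot\frac{\pi}{2N}=\cot\alpha$.
Here $C(1-p)\rightarrow\frac{4}{\pi}$ as $N\rightarrow\infty$, so the order $\frac1C$ in Theorem~\ref{thm.real} is the best possible for a bound that holds in every dimension.

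The order $\frac{1}{C^2}$ in Theorem~\ref{thm.complex} is best possible in the same sense.
For $L\geq2$, take the $L^2$ columns $(1,\frac{a+\mathrm{i}b}{L})$ with $a,b\in\{0,\ldots,L-1\}$.
Any two of them form a matrix $A$ with $|\det A|\geq\frac1L$ and squared Frobenius norm at most $6$, and so $\mathrm{Cond}(A)=\sigma_\mathrm{max}^2(A)/|\det A|\leq6L$.
This frame is thus a $(p,C)$-NERF with $C=6L$ and $1-p=\frac{2}{L^2}=\frac{72}{C^2}$.
In particular, Theorem~\ref{thm.real} is false for complex frames.

Both examples are two-dimensional, and our proofs ignore the other $M-2$ rows.
This leaves a question that we have not addressed: for fixed $C$ and large $M$, what is the largest erasure rate that a frame with arbitrary column norms can withstand?

\end{document}
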